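\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\Gr}{{\sf Gr}}
\newcommand{\lsv}{{\sf lsv}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\tr}{\operatorname{tr}}

\title{Singular values and Jordan forms:\\ extended Horn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
The Weyl-Horn theorem decides whether a matrix exists with prescribed eigenvalues and singular values. What if its Jordan form is prescribed as well? We answer this for every square matrix, real or complex. In an invertible similarity class, the logarithms of the singular values are cut out by linear inequalities indexed by Littlewood-Richardson coefficients, and an explicit rule says which of them are strict. More generally, we determine the possible Jordan forms of a product of invertible matrices with given singular values.
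\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\FF$ be $\RR$ or $\CC$. An $n\times n$ matrix $A$ over $\FF$ has a Jordan form, which is its invariant under similarity. It also has singular values $\sigma_1\geq\cdots\geq\sigma_n\geq 0$, which are its invariants under unitary equivalence. If $A$ is invertible, we write
\[\lsv(A)=(\log\sigma_1,\ldots,\log\sigma_n)\in\RR^n_{\downarrow}:=\{\lambda\in\RR^n:\lambda_1\geq\cdots\geq\lambda_n\}.\]
This paper is about the following question.
\begin{center}
\emph{Which singular values occur among the matrices similar to a given $M$?}
\end{center}
If one remembers only the characteristic polynomial of $M$, the answer is a classical theorem of H.~Weyl and A.~Horn.

\begin{theorem}[\cite{Weyl}, \cite{Horn}]\label{thm:WH}
Let $z_1,\ldots,z_n\in\CC$ with $|z_1|\geq\cdots\geq|z_n|>0$, and let $\lambda\in\RR^n_{\downarrow}$. Some $A\in\GL_n(\CC)$ has these eigenvalues and $\lsv(A)=\lambda$ if and only if
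\begin{equation}\label{eq:weyl}
\log|z_1|+\cdots+\log|z_d|\leq\lambda_1+\cdots+\lambda_d\qquad(1\leq d\leq n),
\end{equation}
with equality for $d=n$.
\end{theorem}

B.~Kostant \cite{Kostant} generalized Theorem~\ref{thm:WH} to semisimple Lie groups. C.-K.~Li-R.~Mathias \cite{LM} treat real matrices and partially prescribed spectra. These results answer our question when the eigenvalues are distinct. They do not do so otherwise: the identity matrix has only one list of singular values, while a unipotent Jordan block has every list allowed by (\ref{eq:weyl}) except that one.

Some special cases with repeated eigenvalues are understood. For example, S.~R.~Garcia-D.~Sherman \cite{GS} found the Jordan forms that admit singular values in $\{0,1\}$. As far as we know, no criterion has been given for a general Jordan form.

A second classical problem asks for the singular values of a product. Equivalently, one asks for matrices with given singular values whose product is the identity. A.~Klyachko \cite{Klyachko} proved that the answer is given by the Horn inequalities for sums of Hermitian matrices; see \cite{AMW} for another proof and the real case, and \cite{Fulton} for a survey. We solve the two problems together, by replacing the identity with an arbitrary similarity class.

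Our inequalities resemble those of S.~Gao-G.~Orelowitz-A.~Yong \cite{GOY}. Let $c^{\rho}_{\alpha^1,\ldots,\alpha^p}$ be the coefficient of the Schur function $s_\rho$ in $s_{\alpha^1}\cdots s_{\alpha^p}$. To a set $K=\{k_1<\cdots<k_d\}$ of positive integers attach the partition
\[\tau(K)=(k_d-d,\ldots,k_2-2,k_1-1).\]
When $c^{\rho}_{\alpha,\beta}>0$, the Horn inequalities bound sums of parts of $\rho$ from above. In \cite[Section~2.1]{GOY} they are paired with lower bounds, in which the sizes of the index sets add:
\begin{equation}\label{eq:reverse}
\sum_{i\in I}\rho_i\geq\sum_{i\in B}\alpha_i+\sum_{i\in C}\beta_i
\quad\text{if $|I|=|B|+|C|$ and $c^{\tau(I)}_{\tau(B),\tau(C)}>0$.}
\end{equation}
Adding bounds of the two kinds makes the summation variables disappear from a sum of products of Littlewood-Richardson coefficients. In our problem the analogous variable is the list of singular values of the product. The factors bound it from above, and the Jordan form bounds it from below.

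\subsection{Main results}
Fix $M\in\GL_n(\FF)$. For $z\in\CC$ and $a\geq 1$, let
\[m_{z,a}=\dim\ker(M-z)^a-\dim\ker(M-z)^{a-1}.\]
This is the number of Jordan blocks of $M$ with eigenvalue $z$ and size at least $a$. We call the $m_{z,a}$ the \emph{Weyr numbers} of $M$. Fix also $r\geq 1$ and $\lambda^1,\ldots,\lambda^r\in\RR^n_{\downarrow}$.

\begin{definition}\label{def:main}
An extended Horn inequality for $M$ is
\begin{equation}\label{eq:main}
\sum_{z,a}d_{z,a}\log|z|\ \leq\ \sum_{j=1}^r\sum_{k\in K_j}\lambda^j_k,
\end{equation}
where the integers $\bd=(d_{z,a})$ and the sets $K_1,\ldots,K_r\subseteq[n]:=\{1,\ldots,n\}$ satisfy:
\begin{itemize}
\item[(I)] $0\leq d_{z,a}\leq m_{z,a}$, and $d:=\sum_{z,a}d_{z,a}$ satisfies $0<d<n$;
\item[(II)] $|K_1|=\cdots=|K_r|=d$;
\item[(III)] if $R_{z,a}$ is the rectangle with $d_{z,a}$ rows and $m_{z,a}-d_{z,a}$ columns, then
\[\sum_{\rho}c^{\rho}_{\tau(K_1),\ldots,\tau(K_r)}\,c^{\rho}_{(R_{z,a})_{z,a}}>0.\]
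\end{itemize}
We call $\bd$, and the inequality, \emph{split} if for every $z$ both
\[d_{z,1}\geq d_{z,2}\geq\cdots\quad\text{and}\quad m_{z,1}-d_{z,1}\geq m_{z,2}-d_{z,2}\geq\cdots.\]
\end{definition}

Thus $\bd$ is split exactly when it consists of the Weyr numbers of a direct sum of some of the Jordan blocks of $M$.

\begin{theorem}\label{thm:main}
There exist $A_1,\ldots,A_r\in\GL_n(\FF)$ with $\lsv(A_j)=\lambda^j$ for all $j$, and with $A_r\cdots A_1$ similar to $M$, if and only if
\begin{itemize}
\item[(a)] $\sum_{j,k}\lambda^j_k=\log|\det M|$;
\item[(b)] every extended Horn inequality for $M$ holds; and
\item[(c)] every one that is not split holds strictly.
\end{itemize}
\end{theorem}

The case $r=1$ answers our question for invertible $M$. Condition (III) then says that $s_{\tau(K_1)}$ occurs in $\prod s_{R_{z,a}}$. If $M$ is diagonalizable, every inequality is split and (c) is vacuous. The following is immediate from the form of (a)--(c).

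\begin{corollary}\label{cor:convex}
For $M\in\GL_n(\FF)$, the set $\{\lsv(gMg^{-1}):g\in\GL_n(\FF)\}$ is convex. If $M$ is real, this set is the same for $\FF=\RR$ and $\FF=\CC$.
\end{corollary}

Our second theorem reduces singular matrices to invertible ones. Say that a list $\sigma$ \emph{occurs for $M$} if it is the list of singular values of a matrix over $\FF$ similar to $M$.

\begin{theorem}\label{thm:singular}
Let $M$ be an $n\times n$ matrix of rank $q<n$, similar to $M'\oplus M_0$ with $M'$ invertible and $M_0$ nilpotent of size $n_0$. Then $\sigma_1\geq\cdots\geq\sigma_n\geq0$ occurs for $M$ if and only if it has exactly $q$ nonzero entries, and some list $\sigma'$ occurring for $M'$ satisfies
\[\sigma_k\geq\sigma'_k\geq\sigma_{k+n_0}\qquad(1\leq k\leq n-n_0).\]
\end{theorem}

Section~\ref{sec:nec} proves the necessity of (a)--(c) and works out special cases. Section~\ref{sec:suff} proves their sufficiency, and Section~\ref{sec:sing} proves Theorem~\ref{thm:singular}.

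Several earlier works are close in spirit. Horn inequalities govern the diagonal blocks of a Hermitian matrix \cite{LP}, and in view of the linearization of \cite{AMW} one expects them to govern diagonalizable $M$. For Smith normal forms, inequalities caused by repeated eigenvalues appear in low rank in work of S.~Rybakov \cite{Rybakov} and Y.~Kotelnikova \cite{Kot}. Our passage through generic flags follows J.-M.~Fontaine-M.~Rapoport \cite{FR}, who use a theorem of G.~Laffaille \cite{Laffaille} to produce lattices in isocrystals. Closing a polygon by finding a fixed point is the method of M.~Kapovich-B.~Leeb-J.~Millson \cite{KLM}. What has to be added here is control of the invariant subspaces of a matrix that is not diagonalizable, and of the boundary faces, on which the answer depends on the Jordan blocks themselves.

\section{Proof of necessity in Theorem~\ref{thm:main}, and subfamilies}\label{sec:nec}

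\subsection{Invariant subspaces}
In this section $V=\CC^n$. A \emph{flag} $E$ is a chain $V=E_0\supset E_1\supset\cdots\supset E_n=0$ with $\operatorname{codim}E_k=k$. The \emph{position} of a subspace $W$ is
\[K(W,E)=\{k\in[n]:W\cap E_{k-1}\neq W\cap E_k\},\]
a set of size $\dim W$. For sets of equal size, $K'\geq K$ means that the $i$-th smallest element of $K'$ is at least that of $K$, for each $i$. The Schubert variety
\[\Omega_K(E)=\{W\in\Gr(d,V):K(W,E)\geq K\}\]
has class $s_{\tau(K)}(S^*)$, where $S$ is the tautological subbundle.

We study the $M$-invariant subspaces by deforming $M$ to a diagonalizable matrix. Fix a Jordan basis. For $t\in\CC$, let $M(t)$ be obtained from $M$ by changing the diagonal of each Jordan block, of size $b$ and eigenvalue $z$ say, to $(z+t,z+2t,\ldots,z+bt)$. The new block is cyclic, with minimal polynomial
\[f_{z,b,t}(x)=\prod_{a=1}^b(x-z-at).\]
Let $T\subseteq\CC$ consist of $0$ and all $t$ for which the numbers $z+at$ with $m_{z,a}>0$ are distinct. Its complement is finite. For $t\in T\setminus\{0\}$ the matrix $M(t)$ is diagonalizable, and $z+at$ has multiplicity $m_{z,a}$.

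Let $\bd$ satisfy (I). For $t\in T\setminus\{0\}$, the $M(t)$-invariant subspaces on which each $z+at$ has multiplicity $d_{z,a}$ form a subvariety
\[Y_{\bd}(t)\cong\prod_{z,a}\Gr(d_{z,a},m_{z,a})\]
of $\Gr(d,V)$. The closure of $\bigcup_t\{t\}\times Y_{\bd}(t)$ in $T\times\Gr(d,V)$ is an irreducible variety dominating $T$, so it is flat over $T$. Let $Z_{\bd}$ be its fiber over $0$. Then $Z_\bd$ is pure-dimensional, and its fundamental cycle has the same class as $Y_\bd(t)$ \cite[Chapter~10]{FultonIT}. Its points are the limits of sequences of points of $Y_\bd(t)$ with $t\to0$.

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] Each $W\in Z_\bd$ is $M$-invariant, and
\[\log|\det(M|_W)|=\sum_{z,a}d_{z,a}\log|z|.\]
\item[(ii)] Let $W\neq0,V$ be $M$-invariant, and let $\bd$ be the Weyr numbers of $M|_W$. Then $\bd$ satisfies (I) and $W\in Z_\bd$.
\item[(iii)] If some $W\in Z_\bd$ has an $M$-invariant complement, then $\bd$ is split.
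\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by continuity.

For (ii), write $W$ as a direct sum of Jordan chains. Let the $i$-th chain have eigenvalue $z_i$, length $b_i$ and generator $w_i$. The generalized eigenspace $V_{z_i}$ of $M$ is preserved by every $M(t)$. For fixed $z$ and $t$, the polynomials $f_{z,b,t}$ are totally ordered by divisibility. Hence, on a block of size $b$ in $V_{z_i}$, the kernel of $f_{z_i,b_i,t}(M(t))$ has dimension $\min(b,b_i)$ for every $t$, including $t=0$. The kernels on $V_{z_i}$ therefore form a vector bundle, and $w_i$ extends to a continuous section $w_i(t)$ near $t=0$. Put
\[W(t)=\operatorname{span}\{M(t)^cw_i(t):\text{all $i$, and } 0\leq c<b_i\}.\]
For small $t$ these vectors are independent, so $W(t)\to W$. Moreover $W(t)$ is $M(t)$-invariant, and as a $\CC[x]$-module it is $\bigoplus_i\CC[x]/(f_{z_i,b_i,t})$. Thus, for small $t\neq0$, the multiplicity of $z+at$ on $W(t)$ is $\#\{i:z_i=z,\ b_i\geq a\}=d_{z,a}$. This proves (ii).

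For (iii), let $W$ be the limit of $W(t)\in Y_\bd(t)$ along a sequence $t\to0$. Fix an eigenvalue $z$ and $b\geq1$. For small $t\neq 0$, the kernels of $f_{z,b,t}(M(t))$ on $W(t)$ and on $V/W(t)$ have dimensions $\sum_{a\leq b}d_{z,a}$ and $\sum_{a\leq b}(m_{z,a}-d_{z,a})$. By semicontinuity,
\begin{align*}
\sum_{a\leq b}d_{z,a}&\leq\dim\ker\bigl((M-z)^b|_W\bigr),\\
\sum_{a\leq b}(m_{z,a}-d_{z,a})&\leq\dim\ker\bigl((M-z)^b|_{V/W}\bigr).
\end{align*}
Since $V\cong W\oplus V/W$ as a $\CC[x]$-module, the right sides add up to $\sum_{a\leq b}m_{z,a}$. So do the left sides, and both inequalities are equalities. Hence $(d_{z,a})$ and $(m_{z,a}-d_{z,a})$ are the Weyr numbers of $W$ and $V/W$. Weyr numbers weakly decrease in $a$.
\end{proof}

Given flags ${\mathbf E}=(E^1,\ldots,E^r)$ and data satisfying (I) and (II), set
\[X(\bd,K_1,\ldots,K_r;{\mathbf E})=Z_\bd\cap\Omega_{K_1}(E^1)\cap\cdots\cap\Omega_{K_r}(E^r).\]

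\begin{lemma}\label{lem:schubert}
\begin{itemize}
\item[(i)] If (III) holds, then $X(\bd,K_1,\ldots,K_r;{\mathbf E})\neq\emptyset$ for every ${\mathbf E}$.
\item[(ii)] There is a dense Zariski open set $\mathcal U$ of tuples of flags with the following property. If ${\mathbf E}\in\mathcal U$ and $X(\bd,K_1,\ldots,K_r;{\mathbf E})\neq\emptyset$, then $(\bd,K_1',K_2,\ldots,K_r)$ satisfies (III) for some $K_1'\geq K_1$.
\end{itemize}
\end{lemma}

\begin{proof}
On $Y_\bd(t)$, the bundle $S$ is the direct sum of the tautological bundles of the factors. For a symmetric function $F$, the integral of $F(S^*)$ over $\Gr(d_{z,a},m_{z,a})$ is the Hall inner product $\langle F,s_{R_{z,a}}\rangle$. The coproduct of symmetric functions is adjoint to their product. Therefore
\begin{equation}\label{eq:integral}
\int[Z_\bd]\cdot\prod_js_{\tau(K_j)}(S^*)=\Bigl\langle\prod_js_{\tau(K_j)},\ \prod_{z,a}s_{R_{z,a}}\Bigr\rangle,
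\end{equation}
and the right side is the sum in (III). A nonzero intersection number forces the varieties to meet, which gives (i).

By Kleiman's theorem \cite{Kleiman}, for ${\mathbf E}$ in a dense open set $\mathcal U$, the Schubert varieties meet each component of each $Z_\bd$ properly and generically transversally. Only finitely many data are involved, so one $\mathcal U$ serves for all. Suppose ${\mathbf E}\in\mathcal U$ and the intersection is nonempty, of dimension $e$. Then $[Z_\bd]\cdot\prod_js_{\tau(K_j)}(S^*)$ is the class of a nonzero effective cycle. Its product with the $e$-th power of the ample class $s_{(1)}(S^*)$ has positive degree. By Pieri's rule, $s_{\tau(K_1)}(S^*)\,s_{(1)}(S^*)^e$ is a nonnegative combination of classes $s_{\tau(K_1')}(S^*)$ with $K_1'\geq K_1$. One of these gives a positive value in (\ref{eq:integral}).
\end{proof}

\subsection{Proof of necessity}
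We use a standard estimate, together with its equality case.

\begin{lemma}\label{lem:volume}
Let $A\in\GL_n(\CC)$ and $\lambda=\lsv(A)$. Choose an orthonormal basis with $A^*Av_k=e^{2\lambda_k}v_k$, and let $E_k=\operatorname{span}(v_{k+1},\ldots,v_n)$. If $W\in\Omega_K(E)$ and $w$ spans $\bigwedge^dW$, then
\[\textstyle\|(\bigwedge^dA)w\|\leq\exp\bigl(\sum_{k\in K}\lambda_k\bigr)\,\|w\|.\]
If equality holds, then $A(W^\perp)=(AW)^\perp$.
\end{lemma}

\begin{proof}
Write $w=\sum_Ip_Iv_I$ in the induced basis of $\bigwedge^dV$. The Schubert condition gives $p_I=0$ unless $I\geq K$. Hence
\[\textstyle\|(\bigwedge^dA)w\|^2=\sum_{I\geq K}|p_I|^2\exp\bigl(2\sum_{k\in I}\lambda_k\bigr)\leq\exp\bigl(2\sum_{k\in K}\lambda_k\bigr)\|w\|^2.\]
In the case of equality, $w$ is an eigenvector of $\bigwedge^d(A^*A)$, so $A^*AW=W$. Then $\langle Au,Av\rangle=\langle u,A^*Av\rangle=0$ for $u\in W^\perp$ and $v\in W$.
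\end{proof}

Now suppose the $A_j$ exist. We may take $\FF=\CC$ and $M=A_r\cdots A_1$. Taking determinants gives (a).

Let $(\bd,K_1,\ldots,K_r)$ satisfy (I)--(III). Let $E^j$ be the preimage under $A_{j-1}\cdots A_1$ of the flag that Lemma~\ref{lem:volume} attaches to $A_j$. By Lemma~\ref{lem:schubert}(i) there is a point $W$ of $X(\bd,K_1,\ldots,K_r;{\mathbf E})$. Let $w_0$ span $\bigwedge^dW$, and put
\[\textstyle W_j=A_j\cdots A_1W,\qquad w_j=(\bigwedge^dA_j)w_{j-1}.\]
Lemma~\ref{lem:volume} applies to $A_j$ and $W_{j-1}$, and gives
\[\log\|w_j\|-\log\|w_{j-1}\|\leq\sum_{k\in K_j}\lambda^j_k.\]
Add these inequalities. The intermediate terms cancel. By Lemma~\ref{lem:Z}(i), we have $W_r=W$, and what remains on the left is $\sum d_{z,a}\log|z|$. This proves (b).

If (\ref{eq:main}) is an equality, so is each of the inequalities we added. Then $A_j(W_{j-1}^\perp)=W_j^\perp$ for all $j$, and so $W^\perp$ is $M$-invariant. By Lemma~\ref{lem:Z}(iii), $\bd$ is split. This proves (c).\qed

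\begin{Remark}\label{rem:origin}
Here is a similar cancellation in the language of \cite{GOY}. Suppose that the $\lambda^j$ are partitions and the $\log|z|$ are nonnegative integers. Let $Q_{z,a}$ be the rectangle with $m_{z,a}$ rows of length $\log|z|$, and suppose that
\[c^{\pi}_{\lambda^1,\ldots,\lambda^r}\,c^{\pi}_{(Q_{z,a})_{z,a}}>0\]
for some partition $\pi$. Let $\rho=\tau(I)$, with $|I|=d$, contribute to (III). The Horn inequalities bound $\sum_{i\in I}\pi_i$ from above by the right side of (\ref{eq:main}). Now apply (\ref{eq:reverse}) once for each rectangle $Q_{z,a}$, taking $C$ to be its last $d_{z,a}$ rows, so that $\tau(C)=R_{z,a}$. The intermediate partitions cancel, and $\sum_{i\in I}\pi_i$ is bounded from below by the left side of (\ref{eq:main}). For matrices, $\lsv(A_r\cdots A_1)$ plays the part of $\pi$. Using a single subspace $W$ for both bounds is what gives access to the case of equality.
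\end{Remark}

\subsection{Special subclasses of the inequalities}

\begin{proposition}\label{prop:special}
\begin{itemize}
\item[(i)] If $M$ is the identity, all the inequalities are split, and they are the Horn inequalities for $r$ Hermitian matrices with sum $0$.
\item[(ii)] Let $r=1$ and $\lambda=\lambda^1$. If $z$ is an eigenvalue of geometric multiplicity $m$, then (a) and (b) imply $\lambda_m\geq\log|z|\geq\lambda_{n-m+1}$.
\item[(iii)] Let $r=1$ and $\lambda=\lambda^1$, and suppose $M$ has one Jordan block for each eigenvalue. Then (a) and (b) are the conditions of Theorem~\ref{thm:WH}. Given these, (c) says that (\ref{eq:weyl}) is strict whenever $|z_d|=|z_{d+1}|$ is the modulus of a repeated eigenvalue.
\end{itemize}
\end{proposition}

\begin{proof}
In (i) there is one rectangle, of size $d\times(n-d)$. So (III) says that the product of the Schubert classes is a nonzero multiple of the class of a point.

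For (ii), assume $n>1$. First let $d_{z,1}=1$, with all other entries of $\bd$ zero. Then $\tau(K_1)=(m-1)$ and $K_1=\{m\}$. Next let $d_{z,1}=m-1$, with all other entries maximal. Then $\tau(K_1)=(1^{m-1})$ and $K_1=[n]\setminus\{n-m+1\}$; now subtract the inequality from (a).

In (iii), every $m_{z,a}$ is at most $1$. All rectangles are empty, so $K_1=[d]$, and $\bd$ is a choice of $d$ of the $n$ diagonal positions. It is split if and only if it is a union of Jordan blocks. Given (\ref{eq:weyl}), equality is possible only if $\bd$ selects $d$ eigenvalues of largest modulus. Some such selection cuts a Jordan block exactly in the case stated.
\end{proof}

Write $J_b(z)$ for a Jordan block of size $b$ and eigenvalue $z$. In the next two examples $r=1$ and $\lambda=\lambda^1$.

\begin{example}
Let $M=J_2(1)\oplus J_2(1)$, so that $(m_{1,1},m_{1,2})=(2,2)$. The only split choice is $\bd=(1,1)$. Since $s_{(1)}^2=s_{(2)}+s_{(1,1)}$, it gives
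\[0\leq\lambda_1+\lambda_4,\qquad 0\leq\lambda_2+\lambda_3.\]
By (a), both are equalities. The choice $\bd=(1,0)$ gives $0<\lambda_2$, and the remaining inequalities follow from these. The solutions are $\lambda=(x,y,-y,-x)$ with $x\geq y>0$. For $M=\operatorname{diag}(1,1,-1,-1)$ the inequalities are the same but all are split, so $y=0$ is allowed.
\end{example}

\begin{example}
Let $M$ be a $6\times6$ matrix with $M^3=1$, in which each cube root of unity has multiplicity $2$. Take $\bd=(1,1,1)$. From $s_{(1)}^3=s_{(3)}+2s_{(2,1)}+s_{(1,1,1)}$ we obtain
\[0\leq\lambda_1+\lambda_2+\lambda_6,\qquad 0\leq\lambda_1+\lambda_3+\lambda_5,\qquad 0\leq\lambda_2+\lambda_3+\lambda_4.\]
The vector $(5,0,0,-1,-2,-2)$ violates the third, although it satisfies (\ref{eq:weyl}) and Proposition~\ref{prop:special}(ii). For $J_3(1)\oplus J_3(1)$ the list of inequalities is the same. There, these three are the only split ones.
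\end{example}

\section{Proof of sufficiency in Theorem~\ref{thm:main}}\label{sec:suff}

Let $V$ be an $n$-dimensional vector space over $\FF$ and $M\in\GL(V)$. We say that $(M;\lambda^1,\ldots,\lambda^r)$ is \emph{solvable} if matrices $A_j$ over $\FF$ exist as in Theorem~\ref{thm:main}. For flags ${\mathbf E}=(E^1,\ldots,E^r)$ and an $M$-invariant subspace $W$, define
\[\Delta(W)=\sum_{j=1}^r\ \sum_{k\in K(W,E^j)}\lambda^j_k\ -\ \log|\det(M|_W)|.\]
Condition (a) says that $\Delta(V)=0$.

The flag $E^j$ induces a flag on $W$, to which we assign the entries $\lambda^j_k$ with $k\in K(W,E^j)$. It also induces a flag on $V/W$, to which we assign the remaining entries. With these conventions, $\Delta$ has the same value on an invariant subspace of $W$ whether it is computed in $W$ or in $V$. For an invariant subspace $W'\supseteq W$, its value on $W'/W$, computed in $V/W$, is $\Delta(W')-\Delta(W)$.

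The first step turns flags into matrices. The perturbation used in its proof is a standard device of nonlinear Perron-Frobenius theory \cite{LN}.

\begin{proposition}\label{prop:fixed}
Suppose there are flags over $\FF$ such that $\Delta(V)=0$, and $\Delta(W)>0$ for every $M$-invariant $\FF$-subspace $W\neq0,V$. Then $(M;\lambda^1,\ldots,\lambda^r)$ is solvable.
\end{proposition}

\begin{proof}
By a \emph{form} we mean a positive semidefinite Hermitian form on $V$ (a symmetric one if $\FF=\RR$), and we write $h(v)$ for $h(v,v)$. Given a flag $E$ and $\lambda\in\RR^n_\downarrow$, define forms
\[q_k(h)(v)=\inf_{u\in E_k}h(v+u),\qquad \Theta(h)=\sum_{k=1}^n\bigl(e^{2\lambda_k}-e^{2\lambda_{k+1}}\bigr)q_k(h),\]
where $e^{2\lambda_{n+1}}$ means $0$. The coefficients are nonnegative, $q_k(h)\leq h$, and $q_n(h)=h$. Therefore:
\begin{enumerate}
\item $\Theta$ preserves the order on forms, and $e^{2\lambda_n}h\leq\Theta(h)\leq e^{2\lambda_1}h$;
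\item $\Theta$ is continuous on positive definite forms, and if $h_i$ decreases to any form $h$, then $\Theta(h_i)$ decreases to $\Theta(h)$.
\end{enumerate}
The last assertion holds because infima commute. Next, let $h$ have kernel $W$, and apply Gram-Schmidt to the flag induced on $V/W$. This gives an $h$-orthonormal basis $(e_k)_{k\notin K(W,E)}$ of $V/W$ in which $q_k(h)=\sum_{i\leq k}|x_i|^2$. Hence:
\begin{enumerate}
\item[(3)] $\Theta(h)$ has kernel $W$, and it equals $\sum_{k\notin K(W,E)}e^{2\lambda_k}|x_k|^2$ in this basis.
\end{enumerate}

Let $\Theta_j$ be the map attached to $(E^j,\lambda^j)$, and set
\[\Phi(h)=(\Theta_r\cdots\Theta_1h)\circ M^{-1}.\]
If $W=\ker h$ is $M$-invariant, then (3) and $\Delta(V)=0$ give
\begin{equation}\label{eq:det}
{\det}_{V/W}\,\Phi(h)=e^{-2\Delta(W)}\,{\det}_{V/W}\,h.
\end{equation}
In particular, $\Phi$ preserves the determinant of a positive definite form.

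\begin{claim}
$\Phi$ fixes a positive definite form.
\end{claim}

\begin{proof}
Fix a positive definite form $h_*$, and take traces relative to it. By (1), there is a constant $C>0$ such that
\[\Phi(h)\geq C^{-1}\,h\circ M^{-1}\quad\text{and}\quad\tr\Phi(h)\leq C\tr h\]
for all $h$. For $0<\varepsilon\leq1$, the continuous map
\[h\longmapsto\frac{\Phi(h)+\varepsilon h_*}{\tr(\Phi(h)+\varepsilon h_*)}\]
preserves the nonempty compact convex set $\{h:\tr h=1,\ h\geq\frac{\varepsilon}{C+n\varepsilon}h_*\}$. By Brouwer's theorem, there is a positive definite $h_\varepsilon$ of trace $1$ with
\begin{equation}\label{eq:eps}
\Phi(h_\varepsilon)+\varepsilon h_*=c_\varepsilon h_\varepsilon.
\end{equation}
Taking traces gives $c_\varepsilon\leq C+n$, and taking determinants gives $c_\varepsilon\geq1$. Along a sequence $\varepsilon\to0$ we may assume $h_\varepsilon\to h$ and $c_\varepsilon\to c\geq1$. Let $W=\ker h$. Then $W\neq V$, since $\tr h=1$.

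From (\ref{eq:eps}) we get $ch\geq C^{-1}h\circ M^{-1}$. Hence $M^{-1}W\subseteq W$, and $W$ is $M$-invariant. For any $\eta>0$, eventually $h_\varepsilon\leq h+\eta h_*$, so (\ref{eq:eps}) and (1) give $ch\leq\Phi(h+\eta h_*)$. Letting $\eta$ decrease to $0$ and using (2),
\[ch\leq\Phi(h).\]
Take determinants on $V/W$. By (\ref{eq:det}),
\[1\leq c^{\,n-\dim W}\leq e^{-2\Delta(W)}.\]
Thus $\Delta(W)\leq0$, and the hypothesis forces $W=0$. Now $h\leq\Phi(h)$ are positive definite forms with equal determinants, so they are equal.
\end{proof}

Let $h_0$ be the fixed form, and put $h_j=\Theta_jh_{j-1}$. Then $h_r=h_0\circ M$. For $0\leq j<r$, choose an isometry $G_j$ from $(V,h_j)$ to $\FF^n$ with its standard form. Put $G_r=G_0M$, which is an isometry for $h_r$. By (3), the matrix $A_j=G_jG_{j-1}^{-1}$ has $\lsv(A_j)=\lambda^j$. Finally, $A_r\cdots A_1=G_0MG_0^{-1}$.
\end{proof}

It remains to deal with proper subspaces on which $\Delta$ vanishes. Let $V_\CC$ be $V$ if $\FF=\CC$, and its complexification otherwise. Call a tuple of flags in $V_\CC$ \emph{good} if $\Delta(V_\CC)=0$ and, for every $M$-invariant $W\subseteq V_\CC$:
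\begin{itemize}
\item[(G1)] $\Delta(W)\geq0$;
\item[(G2)] if $\Delta(W)=0$, then the Jordan blocks of $M|_W$ form a sub-multiset of those of $M$.
\end{itemize}

\begin{proposition}\label{prop:good}
If (a)--(c) hold, then every tuple in the set $\mathcal U$ of Lemma~\ref{lem:schubert}(ii) is good.
\end{proposition}

\begin{proof}
Let ${\mathbf E}\in\mathcal U$, and let $W\neq0,V_\CC$ be invariant. Let $\bd$ be the Weyr numbers of $M|_W$, and $K_j=K(W,E^j)$. By Lemma~\ref{lem:Z}(ii), $W$ lies in $X(\bd,K_1,\ldots,K_r;{\mathbf E})$. So for some $K_1'\geq K_1$, the data $(\bd,K_1',K_2,\ldots,K_r)$ define an extended Horn inequality. Since $\lambda^1$ is weakly decreasing,
\[\Delta(W)\geq\sum_{k\in K_1'}\lambda^1_k+\sum_{j\geq2}\sum_{k\in K_j}\lambda^j_k-\sum_{z,a}d_{z,a}\log|z|\geq0.\]
If $\Delta(W)=0$, this inequality is an equality, and $\bd$ is split by (c). Then
\[d_{z,a}-d_{z,a+1}\leq m_{z,a}-m_{z,a+1}\]
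for all $z$ and $a$. The two sides count the copies of $J_a(z)$ in $M|_W$ and in $M$.
\end{proof}

\begin{proposition}\label{prop:induct}
If all tuples in some dense Zariski open set $\mathcal U$ are good, then $(M;\lambda^1,\ldots,\lambda^r)$ is solvable.
\end{proposition}

\begin{proof}
We use induction on $n$. Consider the pairs $({\mathbf E},W)$, both defined over $\FF$, such that ${\mathbf E}\in\mathcal U$ and $W$ is a nonzero invariant subspace with $\Delta(W)=0$. Real flags are Zariski dense among complex flags, so such pairs exist, with $W=V$ for instance. Choose one with $\dim W$ minimal.

\begin{claim}
The pair can be chosen so that $W$ has an $M$-invariant complement.
\end{claim}

\begin{proof}
Regard $V$ as an $\FF[x]$-module through $M$. By (G2), the elementary divisors of $W$ form a sub-multiset of those of $V$. So there are module maps $\iota:W\to V$ and $\pi:V\to W$ with $\pi\iota={\rm id}_W$. Extend $\iota$ to a linear map $N:V\to V$, and let $g_t=1+tN$. For small real $t\neq0$, the map $g_t$ is invertible and $g_t{\mathbf E}\in\mathcal U$. The restriction $g_t|_W$ is a module map, and
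\[\pi g_t|_W=\pi|_W+t\cdot{\rm id}_W\]
is invertible for small $t\neq 0$. Hence $g_tW$ is a submodule isomorphic to $W$, with complement $\ker\pi$. Its positions with respect to $g_t{\mathbf E}$ are those of $W$ with respect to ${\mathbf E}$. Therefore $(g_t{\mathbf E},g_tW)$ is again a pair of the required kind.
\end{proof}

Fix such a pair, and put $K_j=K(W,E^j)$. By (G1) and minimality, $\Delta$ is positive on every nonzero proper invariant $\FF$-subspace of $W$. By Proposition~\ref{prop:fixed}, the problem for $M|_W$ and the lists $(\lambda^j_k)_{k\in K_j}$ is solvable. If $W=V$ we are done. Otherwise let $Q=V/W$, with the lists $(\lambda^j_k)_{k\notin K_j}$.

\begin{claim}
The good tuples of flags in $Q_\CC$ contain a dense Zariski open set.
\end{claim}

\begin{proof}
Let $P\subset\GL(V_\CC)$ be the stabilizer of $W_\CC$. The tuples of complex flags with respect to which $W_\CC$ has positions $K_1,\ldots,K_r$ form a single orbit $\mathcal O$ of the connected group $P^r$. The set $\mathcal O\cap\mathcal U$ contains ${\mathbf E}$, so it is open and dense in $\mathcal O$. Passing to induced flags is a surjective morphism from $\mathcal O$ to the variety of $r$-tuples of flags in $Q_\CC$. Hence the image of $\mathcal O\cap\mathcal U$ contains a dense open set. It is enough to show that each tuple in this image is good.

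Take a tuple in $\mathcal O\cap\mathcal U$. For it, $\Delta(W_\CC)=0$. An invariant subspace $Q'\subseteq Q_\CC$, with preimage $W'\subseteq V_\CC$, therefore has $\Delta(Q')=\Delta(W')$. This gives $\Delta(Q_\CC)=0$ and (G1). Suppose $\Delta(Q')=0$. Since $W$ is a direct summand of $V$, there are module isomorphisms
\[W'\cong W_\CC\oplus Q'\quad\text{and}\quad V_\CC\cong W_\CC\oplus Q_\CC.\]
The Jordan blocks of $W'$ form a sub-multiset of those of $V_\CC$. Removing the blocks of $W_\CC$ from both multisets gives (G2) for $Q'$.
\end{proof}

By induction, the problem for $Q$ is solvable. Since $M$ is similar to $M|_W\oplus M|_Q$, the direct sum of the two solutions is a solution for $M$.
\end{proof}

Propositions~\ref{prop:good} and~\ref{prop:induct} show that (a)--(c) are sufficient. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:singular}}\label{sec:sing}

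We need the converse of the interlacing inequalities. Let $H$ be a $q\times q$ Hermitian matrix over $\FF$ with eigenvalues $\beta_1\geq\cdots\geq\beta_q$. A list $\alpha_1\geq\cdots\geq\alpha_q$ is the spectrum of $H+Y^*Y$, for some $m\times q$ matrix $Y$ over $\FF$, if and only if
\begin{equation}\label{eq:interlace}
\alpha_k\geq\beta_k\geq\alpha_{k+m}\qquad(1\leq k\leq q),
\end{equation}
where $\alpha_k=-\infty$ for $k>q$. For $m=1$ this is classical \cite[Section~4.3]{HJ}. The general case follows by iteration, using the intermediate spectra $(\max(\beta_k,\alpha_{k+m-i}))_k$ for $0\leq i\leq m$.

The theorem is trivial if $M=0$, so assume $q\geq1$. Let $m=n-q=\dim\ker M$, and let $M_1$ be the map induced by $M$ on the $q$-dimensional space $\FF^n/\ker M$. Any list occurring for $M$ has exactly $q$ nonzero entries. Fix a list $\sigma$ with this property.

\begin{claim}\label{claim:step}
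The list $\sigma$ occurs for $M$ if and only if some list $\theta$ occurring for $M_1$ satisfies $\sigma_k\geq\theta_k\geq\sigma_{k+m}$ for $1\leq k\leq q$.
\end{claim}

\begin{proof}
After a unitary change of basis, a matrix similar to $M$ has the form
\[A=\begin{pmatrix}B&0\\Y&0\end{pmatrix},\]
where $B$ is similar to $M_1$ and $B^*B+Y^*Y$ is positive definite. Conversely, any such $A$ is similar to $M$. Indeed, its kernel is the span of the last $m$ basis vectors, so $\dim\ker A^{a+1}=m+\dim\ker B^a$ for $a\geq 0$, and its Jordan blocks for nonzero eigenvalues are those of $B$. Since $A^*A=(B^*B+Y^*Y)\oplus0$, the claim follows from (\ref{eq:interlace}).
\end{proof}

We now argue by induction on $n_0$. If $n_0=m$, then $M_1$ is similar to $M'$, and Claim~\ref{claim:step} is the theorem. Suppose $n_0>m$. The invertible part of $M_1$ is $M'$, and its nilpotent part has size $n_0-m$. Let $q_1$ be its rank and $n'=n-n_0$. Then $q_1\geq n'$. Also $q_1\geq q-m$, since $\dim\ker M_1\leq m$.

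If $\sigma$ occurs for $M$, take $\theta$ from Claim~\ref{claim:step}, and take $\sigma'$ from the inductive hypothesis for $M_1$. Then
\[\sigma_k\geq\theta_k\geq\sigma'_k\geq\theta_{k+n_0-m}\geq\sigma_{k+n_0}\qquad(1\leq k\leq n').\]

Conversely, let $\sigma'$ be as in the theorem. Put $\sigma'_k=0$ for $k>n'$, and let $\varepsilon>0$ be smaller than all nonzero entries of $\sigma$ and $\sigma'$. Define a weakly decreasing list by
\[\theta_k=\begin{cases}\max(\sigma'_k,\ \sigma_{k+m},\ \varepsilon)&\text{if }1\leq k\leq q_1,\\ 0&\text{if }q_1<k\leq q.\end{cases}\]
It has exactly $q_1$ nonzero entries. For $k\leq n'$ we have $\theta_k\geq\sigma'_k$, because $n'\leq q_1$. We also have
\[\theta_{k+n_0-m}\leq\max(\sigma'_{k+n_0-m},\ \sigma_{k+n_0},\ \varepsilon)\leq\sigma'_k.\]
By induction, $\theta$ occurs for $M_1$.

Finally, $\sigma_k\geq\theta_k$ for all $k\leq q$, since $\sigma_k$ is at least each of $\sigma'_k$, $\sigma_{k+m}$ and $\varepsilon$. The inequality $\theta_k\geq\sigma_{k+m}$ holds by definition if $k\leq q_1$. If $k>q_1$, then $k+m>q$ and $\sigma_{k+m}=0$. By Claim~\ref{claim:step}, $\sigma$ occurs for $M$.\qed

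\begin{thebibliography}{99}
\bibitem{AMW} A.~Alekseev, E.~Meinrenken, and C.~Woodward, \emph{Linearization of Poisson actions and singular values of matrix products.} Ann. Inst. Fourier 51 (2001), 1691--1717.

\bibitem{FR} J.-M.~Fontaine and M.~Rapoport, \emph{Existence de filtrations admissibles sur des isocristaux.} Bull. Soc. Math. France 133 (2005), 73--86.

\bibitem{FultonIT} W.~Fulton, \emph{Intersection theory.} Second edition, Springer, Berlin, 1998.

\bibitem{Fulton} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus.} Bull. Amer. Math. Soc. (N.S.) 37 (2000), 209--249.

\bibitem{GOY} S.~Gao, G.~Orelowitz, and A.~Yong, \emph{Newell-Littlewood numbers II: extended Horn inequalities.} Algebr. Comb. 5 (2022), 1287--1297.

\bibitem{GS} S.~R.~Garcia and D.~Sherman, \emph{Matrices similar to partial isometries.} Linear Algebra Appl. 526 (2017), 35--41.

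\bibitem{Horn} A.~Horn, \emph{On the eigenvalues of a matrix with prescribed singular values.} Proc. Amer. Math. Soc. 5 (1954), 4--7.

\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix analysis.} Second edition, Cambridge Univ. Press, Cambridge, 2013.

\bibitem{KLM} M.~Kapovich, B.~Leeb, and J.~J.~Millson, \emph{Polygons in buildings and their refined side lengths.} Geom. Funct. Anal. 19 (2009), 1081--1100.

\bibitem{Kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate.} Compositio Math. 28 (1974), 287--297.

\bibitem{Klyachko} A.~Klyachko, \emph{Random walks on symmetric spaces and inequalities for matrix spectra.} Linear Algebra Appl. 319 (2000), 37--59.

\bibitem{Kostant} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition.} Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 413--455.

\bibitem{Kot} Y.~Kotelnikova, \emph{Groups of points on abelian threefolds over finite fields}, 2018. \textsf{arXiv:1811.09407}

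\bibitem{Laffaille} G.~Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e.} Bull. Soc. Math. France 108 (1980), 187--206.

\bibitem{LN} B.~Lemmens and R.~Nussbaum, \emph{Nonlinear Perron-Frobenius theory.} Cambridge Univ. Press, Cambridge, 2012.

\bibitem{LM} C.-K.~Li and R.~Mathias, \emph{Construction of matrices with prescribed singular values and eigenvalues.} BIT 41 (2001), 115--126.

\bibitem{LP} C.-K.~Li and Y.-T.~Poon, \emph{Principal submatrices of a Hermitian matrix.} Linear Multilinear Algebra 51 (2003), 199--208.

\bibitem{Rybakov} S.~Rybakov, \emph{On classification of groups of points on abelian varieties over finite fields.} Mosc. Math. J. 15 (2015), 805--815.

\bibitem{Weyl} H.~Weyl, \emph{Inequalities between the two kinds of eigenvalues of a linear transformation.} Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 408--411.
\end{thebibliography}
\end{document}
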